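\documentclass[3p,11pt]{elsarticle}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage{lmodern}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\DD}{\mathbf D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\csch}{csch}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\begin{frontmatter}

\title{Exact solutions of the space-time fractional Klein-Gordon equation with cubic nonlinearity without a fractional chain rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The known soliton formulas for the cubic Klein-Gordon equation with modified Riemann-Liouville derivatives of order $2\alpha$ rest on a chain rule that is false. We study the equation without that rule, for every $0<\alpha<1$. Far from the coordinate axes the derivatives become Liouville derivatives. For the resulting equation we prove that every nonconstant bounded traveling wave is a front between zero and a nonzero equilibrium, and that fronts exist at every speed but one whenever such equilibria exist. For nonpositive speeds the front is unique up to sign and translation, and we give it by an explicit infinite Kudryashov series that converges on the whole line. These fronts tend to the bright and dark solitons as $\alpha\to1$. A singular solution is also found. For the modified Riemann-Liouville equation itself, no bounded solution carries a soliton far from both axes, while a standing bright soliton exists if and only if $\alpha>1/2$.
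\end{abstract}

\begin{keyword}
Space-time fractional Klein-Gordon equation \sep traveling fronts \sep Kudryashov method \sep exact solutions
\MSC[2010] 26A33 \sep 35R11 \sep 35C07
\end{keyword}

\end{frontmatter}

\section{Introduction}

Fractional differential equations describe media with memory and long-range interaction, and much work has gone into their exact solutions. A frequently studied example is the space-time fractional Klein-Gordon equation
\begin{equation}\label{KG}
D_t^{2\alpha}u-a^2D_x^{2\alpha}u+b^2u-\lambda u^3=0,\qquad 0<\alpha<1,\quad a,b>0,\quad \lambda\ne0 .
\end{equation}
\"Ozkan and \"Ozkan \cite{Ozkan} took $D$ to be Jumarie's modified Riemann-Liouville derivative \cite{Jumarie}. They proposed bright, dark and singular solitons, together with solutions from a modified Kudryashov method \cite{Kudryashov}, all of them functions of $kx^\alpha-ct^\alpha$.

That reduction needs a fractional chain rule, which Liu \cite{Liu1,Liu2} disproved. It is valid for the conformable derivative \cite{Culha}, but that derivative is a local operator \cite{Abdelhakim}. Rigorous results exist for other nonlocal models, such as explicit solutions for a fractional power of the wave operator \cite{Garra} and kinks for a symmetric Riesz derivative in space \cite{Stefanov}. Bountis et al.\ \cite{Bountis} observed numerically that a Caputo time derivative damps breathers. To our knowledge, the waves that \eqref{KG} really has have not been determined.

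Fronts of nonlocal equations have their own literature. Achleitner, Hittmeir and Schmeiser \cite{AHS} proved existence, uniqueness and monotonicity of shock profiles for a one-sided derivative of order less than one and a convex flux. This covers the existence and, in their function class, the uniqueness of our bright front when $\alpha<1/2$. We borrow from \cite{AHS,ACH} the construction from $-\infty$ and the positivity of the fractional energy. Riesz-Feller diffusions with a comparison principle are treated in \cite{AK}. Homotopy to a local equation appears in \cite{Bates}, and topological forcing of fronts in gradient-like convolution equations appears in \cite{Bakker}. Our profile equation has no local term, and for positive speeds and $\alpha\neq1/2$ its singular kernel changes sign, so it has no comparison principle.

In this study we consider two versions of \eqref{KG}. Problem (J) is that of \cite{Ozkan}, posed for $x,t>0$. Problem (L) is posed on $\R^2$ with Liouville derivatives, whose lower terminal is $-\infty$. It is the limit of (J) far from the axes and, unlike (J), it is translation invariant. Our results are as follows.
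\begin{itemize}
\item Theorem \ref{T1} determines all speeds and end states of the bounded traveling waves of (L). It also shows that no finite exponential ansatz can produce a nonconstant one unless $\alpha=1/2$.
\item Theorems \ref{T2} and \ref{T3} give every nonconstant bounded wave of nonpositive speed by an explicit, everywhere convergent series. Theorem \ref{T4} gives a singular solution. These replace the three families of \cite{Ozkan}.
\item Theorem \ref{T5} excludes moving solitons for (J). Theorem \ref{T6} constructs a standing bright soliton of (J) in the sharp range $\alpha>1/2$.
\end{itemize}

\section{The fractional derivatives and methodology of solution}

Throughout, $\beta=2\alpha\in(0,2)$, solutions are real unless stated otherwise, and $\hat g(k)=\int e^{-ikx}g(x)\,dx$. The modified Riemann-Liouville derivative is
\[
D^\alpha g(x)=\frac1{\Gamma(1-\alpha)}\frac d{dx}\int_0^x\frac{g(y)-g(0)}{(x-y)^\alpha}\,dy ,
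\]
and $D^{2\alpha}=D^\alpha D^\alpha$, as in the reduction of \cite{Ozkan}. The Liouville derivative $\DD^\gamma$ has symbol $(ik)^\gamma$. For $\gamma\in(0,2)\setminus\{1\}$ and bounded $g$ that is smooth near $x$, it is given by Marchaud's formula \cite{Samko}
\begin{equation}\label{March}
\DD^\gamma g(x)=\frac1{\Gamma(-\gamma)}\int_0^\infty\frac{g(x-y)-g(x)+\mathbf 1_{\gamma>1}\,y\,g'(x)}{y^{1+\gamma}}\,dy .
\end{equation}
We have $\DD^\gamma e^{\mu x}=\mu^\gamma e^{\mu x}$ for $\mu>0$. On functions that decay exponentially at $-\infty$, the inverse of $\DD^\gamma$ is
\[
I^\gamma g(x)=\frac1{\Gamma(\gamma)}\int_0^\infty y^{\gamma-1}g(x-y)\,dy .
\]
Functions on $[0,\infty)$ are extended by zero when $I^\gamma$ is applied to them. With $\tilde g(x)=g(\max(x,0))$, the two derivatives are related for $x>0$ by
\begin{equation}\label{JL}
D^\alpha g=\DD^\alpha\tilde g,\qquad D^{2\alpha}g=\DD^{\beta}\tilde g-\frac{(D^\alpha g)(0)}{\Gamma(1-\alpha)}\,x^{-\alpha}.
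\end{equation}

We use the standard theory of Volterra equations $U=h+I^\beta g(U)$ on $[0,X]$ with $h$ continuous and $g$ a polynomial \cite{GLS}. The solution is unique, continues as long as it stays bounded, and depends continuously on $h$, $g$ and $\beta$. By the implicit function theorem it is holomorphic in any parameter that enters $h$ and $g$ holomorphically.

\subsection{The traveling wave transformation}

Put $v=a^{1/\alpha}$ and $\sigma=\sgn\lambda$. Measuring $x,t,u$ in the units $(a/b)^{1/\alpha}$, $b^{-1/\alpha}$, $b/\sqrt{|\lambda|}$, we may assume in all proofs that $a=b=v=1$ and $\lambda=\sigma$. Write $f(U)=U-\sigma U^3$.

On functions of $x-ct$, the operator $\DD_x^\beta-\DD_t^\beta$ has symbol $\omega k^\beta$ for $k>0$, where
\[
\omega=e^{i\pi\alpha}-|c|^\beta e^{-i\pi\alpha\sgn c},\qquad \im\omega=(1+|c|^\beta\sgn c)\sin\pi\alpha .
\]
For $c\ne-1$, the substitution $u=U(\xi)$ with $\xi=\sgn(1+c)|\omega|^{-1/\beta}(x-ct)$ therefore turns (L) exactly into
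\begin{equation}\label{prof}
\cA U=f(U),\qquad \cA\ \text{having the symbol}\ m(k)=|k|^\beta e^{i\theta\sgn k},
\end{equation}
with $\theta=|\arg\omega|\in(0,\pi)$. In the rest of this section, $(\beta,\theta)\in(0,2)\times(0,\pi)$ is arbitrary. The choice $\theta=\pi\beta/2$ gives $\cA=\DD^\beta$. By homogeneity, the kernel of $\cA$ is a multiple of $|y|^{-1-\beta}$ on each open half-line.

\begin{lemma}\label{L1}
(a) Let $r\in\R\setminus\{0\}$. Then $m/(1+k^2)$ and $1/(m+r)$ are the Fourier transforms of real functions $H,K_r\in L^1$, which depend smoothly on $(\beta,\theta)$ in $L^1$. Thus $\cA=(1-\partial^2)H*$ is defined on $L^\infty$. For $U,h\in L^\infty$, the equation $(\cA+r)U=h$ is equivalent to $U=K_r*h$.

(b) Let $g$ be a cubic polynomial. A bounded solution of $\cA U=g(U)$ has bounded derivatives of all orders. The bounds are uniform when $\|U\|_\infty$ and the coefficients of $g$ are bounded and $(\beta,\theta)$ stays in a compact set.
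\end{lemma}

\begin{proof}
Take an even $\chi\in C_c^\infty(\R\setminus\{0\})$ with $\sum_{j\in\mathbb Z}\chi(2^{-j}k)=1$ for $k\neq0$. For a symbol $p$, the piece $\chi(2^{-j}k)p(k)$ is the transform of a function with $L^1$ norm at most $C\|\chi\,p(2^j\cdot)\|_{C^2}$.

For $p=m/(1+k^2)$ this norm is $O(2^{\beta j})$ when $j\le0$ and $O(2^{(\beta-2)j})$ when $j>0$. Since $0<\theta<\pi$, we have $|m+r|\ge C^{-1}(1+|k|^\beta)$. So the norm is $O(2^{-\beta|j|})$ for $p=1/(m+r)$ when $j>0$, and for $p=1/(m+r)-1/r$ when $j\le0$. The remaining part of $1/(m+r)$ lies in $C_c^\infty$. Derivatives in $(\beta,\theta)$ only add powers of $1+|j|$, and summing over $j$ gives $H$ and $K_r$.

Let $E=\frac12e^{-|x|}$. The equation $(\cA+r)U=h$ means $(H+rE)*U=E*h$. The equivalence follows because $K_r*(H+rE)=E$ and convolution with $E$ is injective on $L^\infty$.

For (b), the estimate for $j>0$ shows that $K_1$ maps the H\"older-Zygmund space $C_*^s$ into $C_*^{s+\beta}$. These spaces are algebras for $s>0$, so it suffices to iterate $U=K_1*(U+g(U))$.
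\end{proof}

Consequently, a uniformly bounded sequence of solutions with convergent parameters has a subsequence that converges locally uniformly to a solution.

\subsection{The energy identity}

Define
\[
\cE(V)=\kappa\int_\R\int_0^\infty\frac{|V(x+h)-2V(x)+V(x-h)|^2}{h^{2+\beta}}\,dh\,dx,\qquad
\kappa=\frac{\sin\theta}{\int_0^\infty16\sin^4(h/2)\,h^{-2-\beta}dh}.
\]
Then $\cE^{1/2}$ is a seminorm, and a bounded continuous $V$ with $\cE(V)=0$ is constant. If $V$ is smooth and $V'$ has compact support, then $\cA V$ vanishes at infinity and has the integrable transform $m\widehat{V'}/(ik)$. Plancherel's theorem gives
\begin{equation}\label{Pl}
\int V'\cA V=\frac{\sin\theta}{2\pi}\int|k|^{\beta-1}|\widehat{V'}|^2dk=\cE(V).
\end{equation}

\begin{lemma}\label{L2}
Let $g=G'$ be a cubic polynomial and let $U$ be a bounded solution of $\cA U=g(U)$. Then the limits $U_\pm=U(\pm\infty)$ exist and are zeros of $g$, and
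\[
\cE(U)=G(U_+)-G(U_-).
\]
\end{lemma}

\begin{proof}
Let $\psi$ be a cutoff equal to $1$ on a bounded interval $J$, with transitions of fixed shape and unit length. For a constant $\ell$, put
\[
Z=\psi(U-\ell),\qquad W=(1-\psi)(U-\ell),\qquad \Phi(u)=\int_\ell^u(s-\ell)g'(s)\,ds .
\]
Since $\cA Z=g(U)-\cA W$, formula \eqref{Pl} and integration by parts give
\[
\cE(Z)=\int\psi'\,\Phi(U)+\int Z\,(\cA W)'.
\]
The function $W$ has bounded derivatives and vanishes on $J$. Hence $|(\cA W)'(x)|\le C(1+\operatorname{dist}(x,\partial J))^{-1-\beta}$ on $\operatorname{supp}\psi$, and
\begin{equation}\label{loc}
\cE(Z)\le C\sup_{\operatorname{supp}\psi}|U-\ell|
\end{equation}
with $C$ independent of $J$.

Letting $J\uparrow\R$ and using Fatou's lemma, we get $\cE(U)<\infty$. Any limit of translates $U(\cdot+\xi_n)$ with $|\xi_n|\to\infty$ is therefore a solution with zero energy, that is, a constant zero of $g$. So $g(U(\xi))\to0$ as $|\xi|\to\infty$. Since $g$ has finitely many zeros, the limits $U_\pm$ exist.

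Let $\psi_R$ be the cutoff for $[-R,R]$, and put $V_R=\psi_RU+(1-\psi_R)U_\pm$ for $\pm x\ge0$. For $R'>R+2$, the difference $V_{R'}-V_R$ is a sum of two functions of type $Z$, with $\ell=U_+$ and $\ell=U_-$. By \eqref{loc} and Fatou's lemma, $\cE(U-V_R)\to0$ as $R\to\infty$. Hence $\cE(V_R)\to\cE(U)$. On the other hand, by \eqref{Pl},
\[
\cE(V_R)=\int V_R'\,g(U)-\int V_R'\,\cA(U-V_R).
\]
The first integral tends to $G(U_+)-G(U_-)$. The function $U-V_R$ vanishes on $[-R,R]$ and, by interpolation, tends to zero uniformly with all its derivatives. So on $[-R-1,R+1]$,
\[
\cA(U-V_R)=o(1),\qquad |(\cA(U-V_R))'|\le o(1)\,\bigl(1+\bigl||x|-R\bigr|\bigr)^{-1-\beta}.
\]
An integration by parts over that interval shows that the second integral tends to zero.
\end{proof}

For $g(U)=U-U^3$, it follows that every nonconstant bounded solution satisfies
\begin{equation}\label{quant}
U_-=0,\qquad U_+=\pm1,\qquad \cE(U)=\tfrac14 .
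\end{equation}

\subsection{Existence of fronts}

We use two results of Smale \cite{Smale} on smooth Fredholm maps between separable Banach spaces: such maps are locally proper, and their regular values are dense.

\begin{lemma}\label{L3}
For every $(\beta,\theta)\in(0,2)\times(0,\pi)$, the equation $\cA U=U-U^3$ has a bounded solution with $U_-=0$ and $U_+=1$.
\end{lemma}

\begin{proof}
Join $(1,\pi/2)$ to $(\beta,\theta)$ by a segment $(\beta_s,\theta_s)$, $0\le s\le1$. Let $\mathcal Z$ be the set of pairs $(s,U)$ such that $U$ is a bounded solution for $(\beta_s,\theta_s)$ with $U_-=0$, $U_+=1$ and $U(0)=1/2$. At $s=0$ we have $\cA=\partial$, and the only such solution is $U_0=(1+3e^{-2\xi})^{-1/2}$.

\emph{Step 1: $\mathcal Z$ is bounded.} Suppose that $(s_n,U_n)\in\mathcal Z$ and $M_n=\|U_n\|_\infty\to\infty$. Choose $\xi_n$ with $|U_n(\xi_n)|\ge M_n/2$. The functions
\[
V_n(\xi)=M_n^{-1}U_n\bigl(\xi_n+M_n^{-2/\beta_{s_n}}\xi\bigr)
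\]
are bounded by $1$ and solve $\cA V_n=M_n^{-2}V_n-V_n^3$. A subsequence converges to a nonzero bounded solution of $\cA V=-V^3$. Lemma \ref{L2} gives $V_\pm=0$ and $\cE(V)=0$, so $V=0$. This is a contradiction.

\emph{Step 2: $\mathcal Z$ is compact in the uniform norm.} Given $(s_n,U_n)\in\mathcal Z$, we may assume that $s_n\to s$ and $U_n\to U$ locally uniformly. Since $U(0)=1/2$ is not an equilibrium, $U$ is nonconstant and $\cE(U)=1/4$.

Suppose that, along a subsequence, $|\xi_n|\to\infty$ and $U_n(\xi_n)$ stays away from $\{0,\pm1\}$. Then $U_n(\cdot+\xi_n)$ has a second nonconstant limit, also of energy $1/4$. Fatou's lemma on the disjoint regions $|x|<|\xi_n|/2$ and $|x-\xi_n|<|\xi_n|/2$ gives $\liminf\cE(U_n)\ge1/2$, contrary to \eqref{quant}.

Hence for each small $\varepsilon$ there is $R$ such that, for large $n$ and $|\xi|\ge R$, the value $U_n(\xi)$ lies within $\varepsilon$ of $\{0,\pm1\}$. By continuity, $|U_n|\le\varepsilon$ for $\xi\le-R$ and $|U_n-1|\le\varepsilon$ for $\xi\ge R$. So $U_n\to U$ uniformly and $(s,U)\in\mathcal Z$.

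\emph{Step 3: a Fredholm map.} For $w\in C_0=C_0(\R)$, put $U=U_0+w$ and
\[
\Psi(s,w)=\bigl(U-K_1*(2U-U^3),\ w(0)\bigr).
\]
Since $\int K_1=1$, this is a smooth map into $C_0\times\R$. Its zero set corresponds to $\mathcal Z$. The $w$-derivative of its first component is $L=\mathrm{Id}-K_1*(q\,\cdot)$, where $q=2-3U^2$ has the limits $q_-=2$ and $q_+=-1$. The limiting operators $\mathrm{Id}-q_\pm K_1*$ have the inverses $B_\pm=\mathrm{Id}+q_\pm K_{1-q_\pm}*$.

By the Arzel\`a-Ascoli theorem, the product of an $L^1$ convolution and a multiplication by a $C_0$ function is compact on $C_0$. So is the commutator of an $L^1$ convolution with a continuous function that has limits at $\pm\infty$. Take a partition of unity $\psi_-+\psi_+=1$ with $\psi_\pm=1$ near $\pm\infty$. Then $\psi_-B_-+\psi_+B_+$ inverts $L$ modulo compact operators. Thus $\partial_w\Psi$ is Fredholm, and its index is constant on $[0,1]\times C_0$.

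At $(0,0)$, the equation $\partial_w\Psi\,(h+z)=(h,r)$ for $z$ reads
\[
z'=(1-3U_0^2)z+qh,\qquad z(0)=r-h(0).
\]
Its unique solution lies in $C_0$, because $1-3U_0^2$ tends to $1$ at $-\infty$ and to $-2$ at $+\infty$. So $\partial_w\Psi(0,0)$ is invertible, and $\Psi$ has index $1$.

\emph{Step 4: conclusion.} By Step 2, $\Psi$ is proper on the closure of a relatively open neighborhood $\mathcal O$ of its zero set. Suppose that there is no zero with $s=1$, and let $y$ be a sufficiently small regular value. By properness, $\Psi^{-1}(y)\cap\overline{\mathcal O}$ is compact, lies in $\mathcal O$ and misses $s=1$. By properness and the inverse function theorem, it meets $s=0$ exactly once, and transversally. It is then a compact one-dimensional manifold with one boundary point, which is impossible.
\end{proof}

\section{Infinite Kudryashov method}

For $c\le0$ the profile equation is one-sided, of the form
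\begin{equation}\label{one}
\DD^\beta U=g(U).
\end{equation}
The method of \cite{Kudryashov,Ozkan} seeks a polynomial in $Q=1/(1+e^{\mu\xi})$. We replace it by a convergent series of polynomials in $Q$. We start from a series of real exponentials, as in \cite{Hereman}, and apply the classical device of conformal re-expansion.

Let $\delta=2^\beta-1$, and consider the three cases
\[
\begin{array}{l|cccc}
 & g(U)&a_0&a_1&\mu\\ \hline
\text{bright}&U-U^3&0&\delta/16&1\\
\text{dark}&U^3-U&1&-\delta/16&2^{1/\beta}\\
\text{singular}&U+U^3&0&\delta/16&1
\end{array}
\]
In each case $g(a_0)=0$ and $g'(a_0)=\mu^\beta$. Put $N(w)=g(a_0+w)-\mu^\beta w$. Writing $[z^n]$ for the coefficient of $z^n$, define
\begin{equation}\label{rec}
a_n=\frac{[z^n]\,N(a_1z+\dots+a_{n-1}z^{n-1})}{\mu^\beta(n^\beta-1)}\quad(n\ge2),\qquad \varphi(z)=\sum_{n\ge0}a_nz^n .
\end{equation}
The sums $S_n=\sum_{j=1}^n|a_j|2^j$ satisfy $S_n\le\delta/8+2S_{n-1}^2/\delta$ as long as $S_{n-1}\le1$. By induction,
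\begin{equation}\label{maj}
\sum_{n\ge1}|a_n|2^n\le\delta/4<1 .
\end{equation}
Termwise differentiation now shows that $\varphi(\zeta e^{\mu\xi})$ solves \eqref{one} wherever $|\zeta|e^{\mu\xi}<2$.

We also need a classical positivity formula. Let $0<\gamma<1$, and let $y$ be real with $y_X=y\mathbf 1_{(-\infty,X)}\in L^1\cap L^2$. Then
\begin{equation}\label{pos}
\int_{-\infty}^Xy\,I^\gamma y=\frac{\cos(\pi\gamma/2)}{2\pi}\int|k|^{-\gamma}|\widehat{y_X}|^2dk .
\end{equation}

\begin{lemma}\label{L4}
In the bright and dark cases, \eqref{one} has exactly one nonconstant bounded solution up to sign and translation. It can be normalized so that $U=\varphi(e^{\mu\xi})$ near $-\infty$. Then $0<U<\sqrt2$ and $U_+=1$ in the bright case, while $|U|<1$ and $U_+=0$ in the dark case.
\end{lemma}

\begin{proof}
Reflection turns $-\DD^\beta$ into the operator $\cA$ with $\theta=\pi-\pi\alpha$. So in both cases Lemma \ref{L3} gives existence. By \eqref{quant}, every nonconstant bounded solution has the end states $U_-=a_0$, $U_+=1-a_0$ after a possible change of sign. Let $U$ be such a solution.

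Let $R=K_{-\mu^\beta}$ be the kernel of $(\DD^\beta-\mu^\beta)^{-1}$, and let $\rho=\mu^{1-\beta}/\beta$. The function $(s^\beta-\mu^\beta)^{-1}-\rho(s-\mu)^{-1}$ is bounded and holomorphic for $\re s>0$. By the Paley-Wiener theorem,
\begin{equation}\label{ker}
R(y)=-\rho e^{\mu y}\qquad(y<0).
\end{equation}

Translate $U$ so that $|U-a_0|\le\varepsilon$ on $(-\infty,0]$, with $\varepsilon$ small. Choose a real $\zeta=O(\varepsilon)$ with $\varphi(\zeta)=U(0)$. Extend $d=U-\varphi(\zeta e^{\mu\xi})$ from $(-\infty,0]$ to a smooth function on $\R$ that is bounded with all its derivatives, and let $M=\sup_{\xi\le0}|d|$. Then $d=R*h$ with $h=(\DD^\beta-\mu^\beta)d$. Since $N'(0)=0$, we have $|h|\le C\varepsilon M$ on $(-\infty,0]$.

By \eqref{ker}, the values of $h$ on $(0,\infty)$ contribute a term $C'e^{\mu\xi}$ to $d(\xi)$ for $\xi\le0$. The condition $d(0)=0$ gives $|C'|\le C\varepsilon M\|R\|_1$. Hence $M\le2C\varepsilon M\|R\|_1$, and $M=0$.

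Thus $U-a_0=I^\beta g(U)$, and $\zeta$ determines $U$ by Volterra uniqueness. In particular $\zeta\ne0$. We have $U'=I^{\beta-1}g(U)$ if $\beta>1$, $g(U)=I^{1-\beta}U'$ if $\beta<1$, and $U'=g(U)$ if $\beta=1$. Using \eqref{pos} when $\beta\neq1$, we find
\[
\int_{a_0}^{U(\xi)}g(s)\,ds=\int_{-\infty}^\xi g(U)U'>0\qquad\text{for all }\xi .
\]
In the bright case this says $0<|U|<\sqrt2$, and $U_+=1$ gives $U>0$. In the dark case it says $U^2\ne1$, and $U_+=0$ gives $|U|<1$. In both cases $\zeta>0$, so a translation makes $\zeta=1$.
\end{proof}

\begin{lemma}\label{L5}
In the bright and dark cases, $\varphi$ extends holomorphically to
\[
\Omega=\{|z|<2\}\cup\{|\arg z|<1/5\},
\]
and $U(\xi)=\varphi(e^{\mu\xi})$ for all real $\xi$. For $1\le\beta<2$, the function $U$ is holomorphic in $|\im\xi|<1/5$ and is bounded there uniformly in $\beta$.
\end{lemma}

\begin{proof}
\emph{Case 1: $\beta\ge1$.} The function
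\[
\frac{s^\beta-1}{s-1}=\beta\int_0^1(1-\tau+\tau s)^{\beta-1}d\tau
\]
is a Bernstein function with value $1$ at $s=0$. Its reciprocal is therefore the Laplace transform of a probability measure $\nu$ \cite{SSV}. Applying $\partial-1$ to $U=K_{-1}*(g(U)-U)$ gives
\[
U'=U+\nu*(g(U)-U).
\]
By the Leibniz rule and induction, $\|U^{(n)}\|_\infty\le M^{(n)}(0)$, where
\[
M'=M+M^3,\ M(0)=\sqrt2\quad\text{(bright)},\qquad M'=3M+M^3,\ M(0)=1\quad\text{(dark)}.
\]
The Taylor series of $M$ has positive coefficients, so its radius of convergence is the blow-up time. This time is $\frac12\ln\frac32$ in the bright case and $\frac16\ln4$ in the dark case. Both exceed $1/5$. Since $\mu\ge1$, the claims follow.

\emph{Case 2: $\beta<1$.} For $|\arg z|<1/5$, continue $\varphi(ze^{\mu\xi})$ in $\xi$ as a complex solution $U_z$ of the Volterra equation. It is holomorphic in $z$. By uniqueness it depends only on $ze^{\mu\xi}$, so it is also smooth in $\xi$. It suffices to show that $U_z$ stays bounded.

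Near $-\infty$ it lies in the open convex set
\[
\mathcal C=\{|\arg w|<\pi/6,\ 0<|w|<\sqrt2\}\quad\text{(bright)},\qquad \mathcal C=\{|w|<1\}\quad\text{(dark)}.
\]
Suppose that it first reaches $\partial\mathcal C$ at a point $w$, and let $n$ be an outer normal there. Since $\Gamma(-\beta)<0$, formula \eqref{March} applied to $\re(\bar nU_z)$ gives $\re(\bar ng(w))>0$. We check that this is impossible.
\begin{itemize}
\item In the dark case take $n=w$. Then $\re(\bar ng(w))=\re w^2-1\le0$.
\item On the arc of the bright sector take $n=w$. Then $\re(\bar ng(w))=2(1-\re w^2)\le0$.
\item On its sides take $n=\pm ie^{\pm i\pi/6}$. Then $\re(\bar ng(w))=-|w|^3\sin(\pi/3)\le0$.
\end{itemize}
So $U_z$ remains in $\mathcal C$.
\end{proof}

Now substitute $z=(1-P)^{-1/16}-1$. For $|P|<1$ we have $|\arg(1+z)|<\pi/32$. If $\re z\ge1$, then $|\im z|/\re z\le2\tan(\pi/32)<\tan(1/5)$. If $\re z<1$, then $|z|<2$. Hence $z\in\Omega$, and $\varphi(z)$ is holomorphic in the disc $|P|<1$. The value $z=e^{\mu\xi}$ corresponds to $P=1-Q^{16}\in(0,1)$. Expanding in powers of $P$, we obtain
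\begin{equation}\label{series}
\begin{aligned}
U(\xi)&=\sum_{n=0}^\infty d_n\bigl(1-Q(\xi)^{16}\bigr)^n,\qquad Q(\xi)=\frac1{1+e^{\mu\xi}},\\
d_n&=\sum_{j=0}^na_j\sum_{l=0}^j(-1)^{j-l}\binom jl\frac{(l/16)_n}{n!},
\end{aligned}
\end{equation}
where $(\cdot)_n$ is the rising factorial. The series converges for every real $\xi$, at a geometric rate on each half-line $\xi\le\xi_0$. Each $d_n$ is a finite explicit expression in $\alpha$.

\section{Applications}

\subsection{Application of the energy identity to the space-time fractional Klein-Gordon equation}

We state the results in the original units, with $v=a^{1/\alpha}$.

\begin{theorem}\label{T1}
Let $0<\alpha<1$, and consider solutions $u=U(x-ct)$ of (L) with $U$ bounded and continuous.
\begin{enumerate}
\item[(i)] A nonconstant solution exists if and only if $\lambda>0$ and $c\ne-v$.
\item[(ii)] Every nonconstant solution is smooth. Its limits $(U_-,U_+)$ are $(0,\pm b/\sqrt\lambda)$ if $c>-v$, and $(\pm b/\sqrt\lambda,0)$ if $c<-v$. In particular there are no bright solitons, dark solitons or nonconstant periodic waves.
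\item[(iii)] If $\alpha\ne1/2$, no nonconstant solution approaches both limits exponentially. In particular none is a rational function of a real exponential.
\end{enumerate}
\end{theorem}

\begin{proof}
If $c=-v$, the two derivatives cancel. Then $f(U)=0$, so $U$ is constant. For all other speeds we use \eqref{prof}. If $\lambda<0$, the only zero of $f$ is $0$, and Lemma \ref{L2} gives $U=0$. If $\lambda>0$, parts (i) and (ii) follow from Lemmas \ref{L1} and \ref{L3} and from \eqref{quant}.

Suppose that both limits are approached exponentially. Then $f(U)$ and, by interpolation, $U'$ decay exponentially, so their transforms are analytic. We have $m\widehat{U'}=ik\widehat{f(U)}$ and $\widehat{U'}(0)=U_+-U_-\ne0$. So $m$ is analytic at $k=0$. Since $|m|=|k|^\beta$ with $0<\beta<2$, this forces $\beta=1$.
\end{proof}

Part (iii) explains why the series \eqref{series} has to be infinite.

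\subsection{Application of the infinite Kudryashov method to the space-time fractional Klein-Gordon equation}

Let $c\le0$ and $c\ne-v$. For an arbitrary $x_0\in\R$, put
\begin{equation}\label{xi}
u(x,t)=\pm\frac b{\sqrt{|\lambda|}}\,U(\xi),\qquad \xi=\left(\frac{b^2}{\bigl|a^2-|c|^{2\alpha}\bigr|}\right)^{1/(2\alpha)}(x-ct-x_0).
\end{equation}
Then (L) becomes $\DD^\beta U=\sgn(c+v)\,(U-\sigma U^3)$.

\subsubsection{The bright front solution}

For $\lambda>0$ and $-v<c\le0$ we are in the bright case. Here $\mu=1$, and \eqref{rec} reads
\begin{equation}\label{rb}
a_0=0,\qquad a_1=\frac{4^\alpha-1}{16},\qquad a_n=-\frac1{n^{2\alpha}-1}\sum_{\substack{i+j+l=n\\ i,j,l\ge1}}a_ia_ja_l .
\end{equation}

\begin{theorem}\label{T2}
Let $\lambda>0$ and $-v<c\le0$. The nonconstant bounded traveling waves of (L) with speed $c$ are exactly the functions \eqref{xi} with $U$ given by \eqref{series} and \eqref{rb}. As $\alpha\to1$,
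\[
U(\xi)\to\sqrt2\sech(\xi-\xi_1),\qquad e^{\xi_1}=32\sqrt2/3,
\]
locally uniformly on $\R$.
\end{theorem}

\begin{proof}
The first claim follows from Lemma \ref{L4} and \eqref{series}. The coefficients $a_n$ are continuous in $\beta\in(0,2]$. At $\beta=2$ they are those of $a_1z/(1+a_1^2z^2/8)$, which for $z=e^\xi$ is the stated solution of $U''=U-U^3$. By \eqref{maj}, $U$ converges for $\xi<0$. Lemma \ref{L5} and Vitali's theorem extend the convergence to $\R$.
\end{proof}

\subsubsection{The dark front solution}

For $\lambda>0$ and $c<-v$ we are in the dark case. Here $\mu=2^{1/(2\alpha)}$, and \eqref{rec} reads
\begin{equation}\label{rd}
a_0=1,\quad a_1=-\frac{4^\alpha-1}{16},\quad a_n=\frac1{2(n^{2\alpha}-1)}\Bigl(3\sum_{\substack{i+j=n\\ i,j\ge1}}a_ia_j+\sum_{\substack{i+j+l=n\\ i,j,l\ge1}}a_ia_ja_l\Bigr).
\end{equation}

\begin{theorem}\label{T3}
Let $\lambda>0$ and $c<-v$. The nonconstant bounded traveling waves of (L) with speed $c$ are exactly the functions \eqref{xi} with $U$ given by \eqref{series} and \eqref{rd}. As $\alpha\to1$,
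\[
U(\xi)\to-\tanh\frac{\xi-\xi_2}{\sqrt2},\qquad e^{\sqrt2\,\xi_2}=32/3,
\]
locally uniformly on $\R$.
\end{theorem}

\begin{proof}
The proof of Theorem \ref{T2} applies, now with $\varphi(z)=(2+a_1z)/(2-a_1z)$ at $\beta=2$.
\end{proof}

The two limits are the bright and dark profiles of \cite{Ozkan} at $\alpha=1$. The convergence cannot be uniform on $\R$, because the end states at $+\infty$ differ. At $\alpha=1/2$ the equation is of first order, and the two series sum to $a_1e^\xi(1+a_1^2e^{2\xi})^{-1/2}$ and $(1-2a_1e^{2\xi})^{-1/2}$.

\subsubsection{The singular solution}

For $\lambda<0$ and $-v<c\le0$ we are in the singular case. The coefficients are given by \eqref{rb} with the minus sign removed, so they are nonnegative.

\begin{theorem}\label{T4}
There is a finite $\xi_*\ge\ln2$ such that $U(\xi)=\sum_{n\ge1}a_ne^{n\xi}$ converges for $\xi<\xi_*$ and tends to $+\infty$ as $\xi\uparrow\xi_*$. The function \eqref{xi} solves (L) in the half-plane $\xi<\xi_*$, and $U(\xi)\le C(\xi_*-\xi)^{-\alpha}$.
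\end{theorem}

\begin{proof}
Let $e^{\xi_*}\ge2$ be the radius of convergence of $\varphi$. For $\xi<\xi_*$, the function $U$ is increasing and satisfies $U=I^\beta(U+U^3)$. Hence $U(\xi+h)\ge h^\beta U(\xi)^3/\Gamma(1+\beta)$ whenever $\xi<\xi+h<\xi_*$. So $U$ doubles within a distance $CU(\xi)^{-1/\alpha}$, unless $\xi_*$ is reached first. Summing the geometric series of these distances gives $\xi_*-\xi\le C'U(\xi)^{-1/\alpha}$. This proves that $\xi_*<\infty$, as well as the upper bound.

If $U$ stayed bounded, the Volterra solution would continue past $\xi_*$. By holomorphic dependence on $z$, as in Lemma \ref{L5}, $\varphi$ would be regular at $e^{\xi_*}$. This contradicts Pringsheim's theorem.
\end{proof}

At $\alpha=1$ the same recurrence gives $\sqrt2\csch(\xi_1-\xi)$, the singular profile of \cite{Ozkan}.

\subsection{Application to the equation with the modified Riemann-Liouville derivative}

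By a bounded solution of (J) we mean a bounded continuous function $u$ on $[0,\infty)^2$ that satisfies \eqref{KG} in distributions for $x,t>0$. We require $D_x^\alpha u$ and $D_t^\alpha u$ to be continuous on $[0,\infty)^2$, with bounded data $D_x^\alpha u(0,t)$ and $D_t^\alpha u(x,0)$.

\subsubsection{Moving waves}

\begin{theorem}\label{T5}
Let $u$ be a bounded solution of (J), and let $x_n,t_n\to\infty$. Suppose that $u(x_n+x,t_n+t)\to U(x-ct)$ pointwise, with $U$ continuous. Then $U$ is an equilibrium or one of the fronts of Theorem \ref{T1}.
\end{theorem}

\begin{proof}
Let $\tilde u(x,t)=u(\max(x,0),\max(t,0))$. By \eqref{JL}, $\tilde u$ satisfies (L) in the open quadrant up to an error $O(x^{-\alpha}+t^{-\alpha})$. Test this equation against $\psi(\cdot-x_n,\cdot-t_n)$ with $\psi\in C_c^\infty(\R^2)$. By Lemma \ref{L1}, the transposes of $\DD_x^\beta$ and $\DD_t^\beta$ map $\psi$ into $L^1(\R^2)$. Dominated convergence shows that $U(x-ct)$ solves (L).
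\end{proof}

For example, let $u=F(kx^\alpha-ct^\alpha)$ with $kc>0$, where $F$ and $F'$ are bounded and continuous. The translates of $u$ along a level curve $kx^\alpha-ct^\alpha=\varepsilon$ converge to the constant $F(\varepsilon)$. If $u$ solves (J), every value of $F$ is therefore an equilibrium. So the bright, dark and Kudryashov expressions of \cite{Ozkan} with $kc>0$ do not solve (J) for any $\alpha<1$.

\subsubsection{The standing bright soliton solution}

A soliton can nevertheless stand at the boundary. Let $\lambda>0$, and look for
\begin{equation}\label{st}
u(x,t)=\frac b{\sqrt\lambda}\,U\bigl((b/a)^{1/\alpha}x\bigr),\qquad U(0)=A\ne0,\qquad (D^\alpha U)(0)=0 .
\end{equation}
We call a solution of this form a standing bright soliton if $U(x)\to0$ as $x\to\infty$. With $f(U)=U-U^3$, problem (J) is equivalent to
\begin{equation}\label{Vol}
U=A+I^\beta f(U),\qquad x\ge0 .
\end{equation}
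The function $W(\tau)=U(x\tau)$ solves $W=A+x^\beta I^\beta f(W)$ on $[0,1]$. Hence $U$ is a holomorphic function of $x^\beta$ near every point of its interval of existence. Its Taylor coefficients at zero are
\begin{equation}\label{en}
e_0=A,\qquad e_{n+1}=\frac{\Gamma(1+n\beta)}{\Gamma(1+(n+1)\beta)}\Bigl(e_n-\sum_{i+j+l=n}e_ie_je_l\Bigr).
\end{equation}
Mittag-Leffler's method sums a power series to its analytic continuation along every ray free of singularities \cite{Hardy}. So a global solution of \eqref{Vol} is given for all $x\ge0$ by
\begin{equation}\label{ML}
U(x)=\lim_{\varepsilon\downarrow0}\sum_{n=0}^\infty\frac{e_n\,x^{2\alpha n}}{\Gamma(1+\varepsilon n)} .
\end{equation}

\begin{theorem}\label{T6}
Let $\lambda>0$ and $0<\alpha<1$. Problem (J) has a standing bright soliton if and only if $\alpha>1/2$. In that case there is $A_\alpha\ge\sqrt2$ such that \eqref{st}, \eqref{en} and \eqref{ML} with $A=A_\alpha$ give a positive one. As $\alpha\to1$, we have $A_\alpha\to\sqrt2$ and $U\to\sqrt2\sech x$ locally uniformly.
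\end{theorem}

\begin{proof}
By symmetry we take $A>0$. Let $\beta\le1$, and suppose that $U$ falls for the first time to a level $\ell\in(0,\min(A,1))$. At that point $\DD^\beta\tilde U\le0$, by \eqref{March} if $\beta<1$ and trivially if $\beta=1$. But $f(\ell)>0$. So $U$ cannot tend to zero.

Now let $\beta>1$ and $A\ge1$.

\emph{Step 1: $U$ is global and tends to an equilibrium.} Put $y=f(U)\mathbf 1_{x>0}$ and $G(u)=u^2/2-u^4/4$. Since $U'=I^{\beta-1}y$, formula \eqref{pos} gives
\begin{equation}\label{enJ}
G(U(X))-G(A)=\frac{\sin\pi\alpha}{2\pi}\int|k|^{1-\beta}|\widehat{y_X}|^2dk\ge0 .
\end{equation}
Hence $|U|\le A$, the solution is global, and the integral is bounded in $X$. A mollifier $\eta$ satisfies $|\hat\eta|^2\le C|k|^{1-\beta}$, so $\eta*y\in L^2$. Being Lipschitz, $\eta*y$ tends to zero at infinity. Also $\tilde U=K_1*(\tilde U+y)$ is uniformly continuous. Shrinking the mollifier gives $y\to0$, so $U$ tends to $0$ or $\pm1$.

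\emph{Step 2: the set $S=\{A\ge1:\ U>0,\ U\to1\}$ is open in $[1,\infty)$.} The function $w=\tilde U-1$ satisfies $w=K_2*h$, where $h=y+2w$ equals $-3w^2-w^3$ for $x>0$. The kernel $K_2$ vanishes on the negative axis, because $1/(s^\beta+2)$ is bounded and holomorphic for $\re s>0$.

Fix $\varepsilon<1/2$ with $16\varepsilon\|K_2\|_1\le1$. Let $A\in S$, and let $M$ bound $|h|$ for all nearby amplitudes. Choose $X_0<X_1$ such that
\[
|w|<\varepsilon\ \text{ on }[X_0,\infty),\qquad M\int_{X_1-X_0}^\infty|K_2|\le\varepsilon/4 .
\]
For nearby amplitudes, $U>0$ on $[0,X_1]$ and $|w|<\varepsilon$ on $[X_0,X_1]$. At a first point beyond $X_1$ where $|w|=\varepsilon$, the equation $w=K_2*h$ would give $\varepsilon\le\varepsilon/4+4\varepsilon^2\|K_2\|_1\le\varepsilon/2$. So no such point exists. By Step 1, the nearby amplitudes lie in $S$.

\emph{Step 3: $S$ contains $[1,\sqrt2)$ and is bounded.} For $A<\sqrt2$, formula \eqref{enJ} gives $G(U)\ge G(A)>0$. So $U$ stays away from zero and $A\in S$.

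As $A\to\infty$, the functions $A^{-1}U(A^{-2/\beta}x)$ are bounded by $1$ and converge locally uniformly to the solution of $V=1-I^\beta V^3$. If $V\ge0$ everywhere, then for $x>1$
\[
V(x)\le1-\frac{(x-1)^{\beta-1}}{\Gamma(\beta)}\int_0^1V^3 ,
\]
and the right side tends to $-\infty$. This is a contradiction. So $V$ takes a negative value, and so does $U$ for large $A$.

\emph{Step 4: the soliton.} Let $A_\alpha\ge\sqrt2$ be the least element of $[1,\infty)\setminus S$. The corresponding $U$ is a limit of positive solutions, so $U\ge0$. At a zero of $U$ we would have $U'=0$. Since $\Gamma(-\beta)>0$, formula \eqref{March} would give $\DD^\beta\tilde U>0=f(0)$ there. Hence $U>0$. As $A_\alpha\notin S$, Step 1 leaves only $U\to0$.

Finally, for fixed $A>\sqrt2$, the solution of $U''=U-U^3$ with $U(0)=A$ and $U'(0)=0$ changes sign. By continuity in $\beta$, we have $A\notin S$ for $\beta$ near $2$. Thus $A_\alpha\to\sqrt2$, and continuous dependence gives the limit $\sqrt2\sech x$.
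\end{proof}

\section{Conclusion}

We have studied the cubic space-time fractional Klein-Gordon equation for all $0<\alpha<1$ without a fractional chain rule. With Liouville derivatives, its nonconstant bounded traveling waves are fronts, and they exist exactly when $\lambda>0$ and $c\ne-a^{1/\alpha}$. For $c\le0$ they are all given by the series \eqref{series}, and the classical solitons are their limits as $\alpha\to1$. With the modified Riemann-Liouville derivative, no soliton travels away from the axes, and a standing bright soliton exists for $\lambda>0$ exactly when $\alpha>1/2$.

Three questions remain open. For $c>0$ we have proved existence of fronts, but neither uniqueness nor a formula. We have not shown that each front of (L) occurs as a limit of a solution of (J). The amplitude $A_\alpha$ is characterized by shooting, and we do not know whether it is the only amplitude that gives a positive soliton.

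\begin{thebibliography}{99}

\bibitem{Ozkan} \"Ozkan, A., \"Ozkan, E. M., {\it Exact solutions of the space time-fractional Klein-Gordon equation with cubic nonlinearities using some methods}, arXiv:2006.00832 (2020).

\bibitem{Jumarie} Jumarie, G., {\it Modified Riemann-Liouville derivative and fractional Taylor series of nondifferentiable functions further results}, Comput. Math. Appl., 51 (2006) 1367-1376.

\bibitem{Kudryashov} Kudryashov, N. A., {\it One method for finding exact solutions of nonlinear differential equations}, Commun. Nonlinear Sci. Numer. Simul., 17 (2012) 2248-2253.

\bibitem{Liu1} Liu, C.-S., {\it Counterexamples on Jumarie's two basic fractional calculus formulae}, Commun. Nonlinear Sci. Numer. Simul., 22 (2015) 92-94.

\bibitem{Liu2} Liu, C.-S., {\it Counterexamples on Jumarie's three basic fractional calculus formulae for non-differentiable continuous functions}, arXiv:1611.05099 (2016).

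\bibitem{Culha} \c{C}ulha, S., Da\c{s}c{\i}o\u{g}lu, A., {\it Analytic solutions of the space-time conformable fractional Klein-Gordon equation in general form}, Waves Random Complex Media, 29 (2019) 775-790.

\bibitem{Abdelhakim} Abdelhakim, A. A., {\it The flaw in the conformable calculus: it is conformable because it is not fractional}, Fract. Calc. Appl. Anal., 22 (2019) 242-254.

\bibitem{Garra} Garra, R., Orsingher, E., Polito, F., {\it Fractional Klein-Gordon equation for linear dispersive phenomena: analytical methods and applications}, arXiv:1312.6019 (2013).

\bibitem{Stefanov} Stefanov, A. G., Kevrekidis, P. G., {\it Kinks of fractional $\phi^4$ models: existence, uniqueness, monotonicity, stability, and sharp asymptotics}, arXiv:2503.15806 (2025).

\bibitem{Bountis} Bountis, T., Cantis\'an, J., Cuevas-Maraver, J., Mac\'{\i}as-D\'{\i}az, J. E., Kevrekidis, P. G., {\it The dissipative effect of Caputo-time-fractional derivatives and its implications for the solutions of nonlinear wave equations}, arXiv:2406.08912 (2024).

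\bibitem{AHS} Achleitner, F., Hittmeir, S., Schmeiser, C., {\it On nonlinear conservation laws with a nonlocal diffusion term}, J. Differential Equations, 250 (2011) 2177-2196.

\bibitem{ACH} Achleitner, F., Cuesta, C. M., Hittmeir, S., {\it Travelling waves for a non-local Korteweg-de Vries-Burgers equation}, J. Differential Equations, 257 (2014) 720-758.

\bibitem{AK} Achleitner, F., Kuehn, C., {\it Traveling waves for a bistable equation with nonlocal diffusion}, arXiv:1312.6304 (2013).

\bibitem{Bates} Bates, P. W., Fife, P. C., Ren, X., Wang, X., {\it Traveling waves in a convolution model for phase transitions}, Arch. Rational Mech. Anal., 138 (1997) 105-136.

\bibitem{Bakker} Bakker, B. H., van den Berg, J. B., {\it Large fronts in nonlocally coupled systems using Conley-Floer homology}, arXiv:1907.03861 (2019).

\bibitem{Samko} Samko, S. G., Kilbas, A. A., Marichev, O. I., {\it Fractional Integrals and Derivatives}, Gordon and Breach, Yverdon (1993).

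\bibitem{GLS} Gripenberg, G., Londen, S.-O., Staffans, O., {\it Volterra Integral and Functional Equations}, Cambridge University Press, Cambridge (1990).

\bibitem{Smale} Smale, S., {\it An infinite dimensional version of Sard's theorem}, Amer. J. Math., 87 (1965) 861-866.

\bibitem{Hereman} Hereman, W., Banerjee, P. P., Korpel, A., et al., {\it Exact solitary wave solutions of non-linear evolution and wave equations using a direct algebraic method}, J. Phys. A, 19 (1986) 607-628.

\bibitem{SSV} Schilling, R. L., Song, R., Vondra\v{c}ek, Z., {\it Bernstein Functions}, 2nd ed., De Gruyter, Berlin (2012).

\bibitem{Hardy} Hardy, G. H., {\it Divergent Series}, Clarendon Press, Oxford (1949).

\end{thebibliography}
\end{document}
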